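# Measuring Non-local Brane Order with Polynomially Many Noisy Parity Snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The brane parity correlator of a two-dimensional Mott insulator is exponentially small in the perimeter of its domain. Atom loss and thermal holes suppress it further, exponentially in the area. Correcting each snapshot reduces the second effect, but exponentially many snapshots are still needed. Here we correct the statistics of the ensemble instead, using only small clusters that straddle the domain boundary. For the strongly coupled Bose-Hubbard model, we prove that $O(L^{1+\theta}/\varepsilon^{2+\theta})$ snapshots determine the correlator of an $L\times L$ domain to relative error $\varepsilon$, at any calibrated loss rate below one. The exponent $\theta$ tends to zero with the tunneling, and $\Omega(L/\varepsilon^2)$ snapshots are necessary. The area term cancels exactly, also at nonzero temperature and with miscalibrated error rates. The method is not limited to perturbative states. We prove a polynomial bound throughout the paramagnetic phase of the transverse-field Ising model, and of the Ising error model used in earlier experiments.

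## Introduction

A Mott insulator breaks no symmetry, but it can be recognized by the binding of its density fluctuations into particle-hole pairs. Only pairs cut by the boundary of a domain change the number parity inside it. The mean parity therefore tends to a constant in one dimension [1] and obeys a perimeter law in two [2]. Quantum gas microscopes have measured this brane parity correlator [3,4], and rescaled versions of it have been proposed as order parameters [5].

Large domains present two difficulties. First, every unpaired hole changes the parity, which adds an area term to the logarithm of the correlator. Hur et al. [4] addressed this by identifying and removing unpaired holes in each image with a fitted Ising error model. They reached $12\times12$ domains and lowered the fitted area coefficient from $0.034(9)$ to $0.0012(1)$. The remaining bias has no analytic bound. Second, even a perfect image supplies a number $\pm1$ whose mean is exponentially small. General readout mitigation [6,7] and local decoding [8] do not remove this sampling problem. Polynomial guarantees are known for some other global quantities in one dimension [9].

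Here we remove both difficulties. We write the logarithm of the brane correlator as a sum over clusters that cross the boundary, and we undo the readout errors on each cluster separately. The method requires no fitted Hamiltonian and no assignment of pairs, and it allows spatial disorder. The main text gives the method and three theorems. The proofs are in the Supplemental Materials.

## The Bose-Hubbard model

On a finite rectangle $\Lambda\subset\mathbb Z^2$, we consider

$$
H=-\sum_{\langle i,j\rangle}J_{ij}(a_i^\dagger a_j+\mathrm{h.c.})+\sum_i h_i,\qquad h_i=\frac U2 n_i(n_i-1)-\mu_i(n_i-1). \tag{1}
$$

The real parameters may vary from site to site, subject to $0<\Delta\le\mu_i\le U-\Delta$ and $|J_{ij}|\le\lambda\Delta$. The atoms are in the Gibbs state at temperature $T$, where $T=0$ means the limit $T\to0$.

Let $P_i=(-1)^{n_i-1}$. For a domain $D\subset\Lambda$, our target is the ideal ground-state correlator

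$$
O_0(D)=\Big\langle\prod_{i\in D}P_i\Big\rangle_{T=0},\qquad F_0(D)=\log O_0(D).
$$

An additive error $\varepsilon\le1$ in $F_0$ is a relative error $O(\varepsilon)$ in $O_0$. The perimeter $b$ is the number of bonds of $\mathbb Z^2$ with exactly one end in $D$. For a square, $b=4L$.

A snapshot reports values $\tilde P_i$, with errors that are independent between sites. The value $+1$ is misread with probability $\eta_i$ (atom loss), and $-1$ with probability $\eta_i'$. From the calibrated rates we form

$$
Y_i=\frac{\tilde P_i+\eta_i-\eta_i'}{1-\eta_i-\eta_i'} . \tag{2}
$$

We assume only that the denominator, the readout contrast, is at least some $v>0$. Then $|Y_i|\le2/v$.

If the calibration is exact, $\mathbb E[Y_i\mid P_i]=P_i$. In general, let $\delta$ be the largest value of $|\mathbb E[Y_i\mid P_i]-P_i|$. For $A\subset\Lambda$, we write

$$
O(A)=\mathbb E\prod_{i\in A}Y_i,\qquad F(A)=\log O(A).
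$$

Positivity of $O(A)$ is part of what we prove. At $T=\delta=0$ we have $F=F_0$.

## Error correction method

We define linked-cluster weights by inclusion-exclusion:

$$
W(X)=\sum_{A\subset X}(-1)^{|X\setminus A|}F(A),\qquad F(A)=\sum_{X\subset A}W(X).
$$

A set $X$ *straddles* the boundary if it meets both $D$ and $\Lambda\setminus D$. The central quantity is

$$
F_\partial=\tfrac12\big[F(D)+F(\Lambda\setminus D)-F(\Lambda)\big]=-\tfrac12\sum_{X\text{ straddling}}W(X). \tag{3}
$$

If the total parity is $+1$, as in the ideal ground state, then $F(\Lambda)=0$ and $F(\Lambda\setminus D)=F(D)$. In that case $F_\partial=F(D)$. In any state, clusters lying on one side of the boundary drop out of Eq. (3). These are the clusters that produce the area term.

Let $d(X)$ be the smallest number of bonds in a connected subgraph of $\mathbb Z^2$ that contains $X$. Given $M$ independent snapshots, the protocol has three steps.

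1. For each small set $A$, average $\prod_{i\in A}Y_i$ over the snapshots to obtain $\hat O(A)$.
2. Clip $\hat O(A)$ to $[e^{-B|A|},e^{B|A|}]$, for a constant $B$, and take its logarithm $\hat F(A)$. Form $\hat W(X)$ from these values by inclusion-exclusion.
3. Output

$$
\hat F=-\frac12\sum_{\substack{X\text{ straddling}\\ d(X)\le m}}c_{|X|}\,\hat W(X). \tag{4}
$$

At strong coupling we take $c_k=1$. Closer to a critical point, weights $c_k\in[0,1]$ given in Eq. (E2) resum the series.

The lowest order shows how the method works. For $m=1$, $c_k=1$ and no clipping,

$$
\hat F=-\frac12\sum_{\substack{\langle i,j\rangle\\ i\in D,\ j\notin D}}\log\frac{\hat O(\{i,j\})}{\hat O(\{i\})\,\hat O(\{j\})}.
$$

A pair that occupies a boundary bond with probability $p$ contributes $\log(1-2p)$, the correct amount. Independent holes cancel in the ratio. The protocol never has to decide which holes in a given image are errors.

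Noise inversion costs a factor exponential in the cluster size $m$. We will show that $m=O(\log(2b/\varepsilon))$ suffices, which makes this cost polynomial.

## Measurement of brane correlators

Our first result concerns the Mott insulator.

**Theorem 1.** There are absolute constants $\lambda_0>0$ and $C$ such that the following holds for all $\Lambda$ and $D$, whenever $0<\lambda\le\lambda_0$, $T\le\Delta/33$ and $\delta\le1/8$.

(a) *There is no area term.* We have $|F_0(D)|\le C\lambda^2b$ and

$$
|F_\partial-F_0(D)|\le C\lambda^2\,b\,\big(\delta+e^{-\Delta/(22T)}\big). \tag{5}
$$

For uniform parameters, and $D$ not touching the edge of $\Lambda$, $F_0(D)=-8(J/U)^2b+O(\lambda^4b)$.

(b) *The cost is nearly linear in the perimeter.* Let $0<\varepsilon\le1$, $c_k=1$ and $B=3$. For a suitable $m=O(\log(2b/\varepsilon))$, we have $|\hat F-F_\partial|\le\varepsilon$ with probability at least $2/3$, provided that

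$$
M\ge C_v\,\frac{b}{\varepsilon^2}\Big(\frac b\varepsilon\Big)^{\theta},\qquad \theta=\frac{C\log(2/v)}{\log(2\lambda_0/\lambda)} . \tag{6}
$$

Here $C_v$ depends only on $v$.

With calibrated readout at $T=0$, the protocol thus converges to the exact correlator. Thermal holes and miscalibration shift only the coefficient of the perimeter law, by an amount bounded independently of $L$. The leading term in (a) agrees with the perturbative perimeter law of Ref. [2].

Our second result needs no small parameter. Let $P_i=\sigma_i^z$, and let $|0\rangle$ be the state with all $P_i=1$. We consider the error model of Ref. [4] and the transverse-field Ising model,

$$
|\psi(\beta)\rangle\propto e^{\beta\sum_{\langle i,j\rangle}\sigma_i^x\sigma_j^x}|0\rangle,\qquad H_{\rm I}=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i^x\sigma_j^x-\sum_i\sigma_i^z .
$$

The first is critical at $\beta_c=\frac14\log(1+\sqrt2)\approx0.22$. Let $J_c$ be the quantum critical coupling of the uniform version of the second.

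**Theorem 2.** Consider $|\psi(\beta)\rangle$ with any $0\le\beta<\beta_c$, or the ground state of $H_{\rm I}$ with $0\le J_{ij}\le J<J_c$. Let the readout be calibrated, with any contrast $v>0$. There is a constant $C$, depending only on $v$ and on $\beta$ or $J$, with the following property. For all $\Lambda$, $D$ and $0<\varepsilon\le1$, Eq. (4) with suitable $m$, $B$ and $c_k$ gives $|\hat F-F_0(D)|\le\varepsilon$ with probability at least $2/3$ from

$$
M=\lceil(2b/\varepsilon)^C\rceil
$$

snapshots. The classical processing time is also polynomial in $b/\varepsilon$.

In both theorems, the median of $O(\log(1/\alpha))$ repetitions lowers the failure probability to $\alpha$. The error bounds (D7) and (E3) also control the normalized correlator $O_0(D)^{1/b}$, which stays bounded away from zero as $L\to\infty$. At $T=\delta=0$, it is obtained to any fixed accuracy from a number of snapshots independent of $L$.

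Our last result compares these costs with what is possible.

**Theorem 3.** (a) Suppose a method outputs an average of $M'$ numbers $\pm1$, chosen from the data in any way. Its output is never within a factor $e$ of $O_0(D)>0$ unless $M'\ge1/(e\,O_0(D))$.

(b) Let $D$ be an $L\times L$ square not touching the edge of $\Lambda$. Let $\lambda\le\lambda_0$, $p=\frac12[1-(1+4\lambda^2)^{-1/2}]$ and $\varepsilon\le Lp/2$. Suppose a method estimates $F_0(D)$ within $\varepsilon$, with probability at least $2/3$, for every model (1) with this $\lambda$. Even with perfect parity snapshots at $T=0$, it needs

$$
M\ge \frac{pL}{36\,\varepsilon^2}.
$$

Part (a) covers every scheme that averages the parities of corrected images, including that of Ref. [4] with its self-consistent fit and its average over patches. By Theorem 1(a), such schemes need $e^{\Omega(L)}$ patches in the uniform model at small fixed $J/U$. Part (b) shows that the dependence of Eq. (6) on $L$ and $\varepsilon$ is optimal up to the factor $(b/\varepsilon)^\theta$.

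## Conclusions and outlooks

Brane parity can be measured to relative accuracy with polynomially many snapshots at a constant error rate. Relative to correcting individual images, this is an exponential saving, and it comes with a controlled bias and no area term. Under the duality between the Ising model and $\mathbb Z_2$ gauge theory, Theorem 2 also applies to Wilson loops throughout the deconfined phase, measured from plaquette values with independent errors.

The results have limits. They are analytic, and we have not applied the protocol to data. The constant $\lambda_0$ from our proof is not optimized and lies many orders of magnitude below experimental couplings. Theorem 1 also requires all of $\Lambda$ to be insulating, which excludes superfluid shells. The exponent in Theorem 2 is not uniform as the critical point is approached. We do not treat the fractional correlator of Ref. [5], which involves occupation numbers as well as parities.

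The main open problem is to extend the Bose-Hubbard result to the whole Mott lobe. Lemma 1 below reduces this to a locality property of the ideal ground state.

# Supplemental Materials

## Section A: Counting clusters

Distances are $\ell^1$ unless stated otherwise. A connected subgraph with $n$ bonds has at most $n+1$ sites, and it can be traversed from any of them in $2n$ steps. So for a given site $i$, at most $16^n2^{n+1}=2\cdot32^n$ sets $X$ have $d(X\cup\{i\})\le n$.

An optimal subgraph for a straddling set $X$ contains a boundary bond. We choose one such bond and call its end in $D$ the *anchor* of $X$. There are at most $b$ possible anchors. Hence:

- At most $2b\,32^n$ straddling sets have $d(X)\le n$.
- Eq. (4) contains at most $4b\,64^m$ pairs $(X,A)$ with $A\subset X$, and each has $|A|\le m+1$.

The sets can be listed by enumerating the walks. The processing time is therefore $Mb\,e^{O(m)}$.

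## Section B: Proof of Theorem 3

(a) An average of $M'$ signs is either zero or at least $1/M'$ in modulus.

(b) Take $\mu_i=\Delta=U/2$. Put tunneling $J\le\lambda\Delta$ on the $L$ bonds crossing the right side of $D$, and zero elsewhere. The ground state is a product of two-particle dimers and singly occupied sites.

In the basis $|11\rangle$, $(|20\rangle+|02\rangle)/\sqrt2$, a dimer has diagonal entries $0,U$ and off-diagonal entry $-2J$. It shows two parity flips with probability $\frac12[1-(1+16J^2/U^2)^{-1/2}]$, and none otherwise. This probability takes every value in $[0,p]$.

Compare the models with probabilities $p$ and $p'=p-2\varepsilon/L$. Their values of $F_0(D)$ differ by $L\log\frac{1-2p'}{1-2p}\ge4\varepsilon$. A successful method therefore distinguishes them with probability $2/3$. By Pinsker's inequality, the relative entropy between the two data distributions must be at least $2/9$.

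The data consist of $ML$ independent bits, so this relative entropy is at most

$$
ML\,\frac{(p-p')^2}{p(1-p)}\le\frac{8M\varepsilon^2}{Lp}.
$$

The claim follows. ∎

## Section C: Relation with previous methods

Equation (2) is standard single-site readout inversion [6]. Applied to all of $D$ under uniform loss, it has a second moment of $(1+3\eta)/(1-\eta)$ for each occupied site, and so a variance exponential in the area. Tensor-network inversion [7] handles correlated readout errors but still estimates the full string directly. The exponential lower bounds of Ref. [11] concern general families of states and circuits, so they do not conflict with our results.

The closest idea is approximate factorization [9], which reconstructs purities and overlaps of one-dimensional states from intervals of logarithmic length. A local approximation of string projectors was recently combined with mitigation in an experiment [10]. In two dimensions, a patch of logarithmic diameter has $\log^2L$ sites, so bounding the inversion cost patch by patch gives only a quasi-polynomial result. Our clusters have $O(\log L)$ sites.

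Several tools are borrowed:

- The weights $W$ are those of linked-cluster expansions [12].
- The normalization in Eq. (3) is in the spirit of the Fredenhagen-Marcu ratio [13].
- Appendix D follows Yarotsky's treatment of relatively bounded perturbations [14].
- The resummation in Appendix E is Barvinok's interpolation method [15].
- Appendix E also combines Newman's domination of frustrated by ferromagnetic random-cluster measures [16] with the recursive sampling idea of Anand and Jerrum [17].

The new contributions are the boundary estimator, its error analysis, and the locality of brane correlators throughout the paramagnetic phases.

## Appendix D. Proof of Theorem 1

Set $\Delta=1$. Then $h_i\ge|n_i-1|$. The operator $V_{ij}=a_i^\dagger a_j+\mathrm{h.c.}$ satisfies

$$
\pm V_{ij}\le n_i+n_j\le2+h_i+h_j. \tag{D1}
$$

We first impose a cutoff $n_i\le n_{\max}$, which preserves Eq. (D1). All bounds are uniform in the cutoff. It can be removed at fixed $\Lambda$ and $T>0$, because it does not affect sectors with at most $n_{\max}$ particles, and $H\ge\frac12\sum_i h_i-|\Lambda|$ controls the other sectors.

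### D.1 Polymer representation

Write $1/T=N\tau$ with $N=\lfloor1/(11T)\rfloor\ge3$, so that $11\le\tau\le22$. We allow complex $J_e$ with $|J_e|\le\lambda\le\lambda_*$, where the tunneling term is $-J_eV_e$ and

$$
\lambda_*=10^{-8}/2112,\qquad \lambda_0=\lambda_*/128.
$$

For a set $I$ of bonds with endpoints $\bar I$, define

$$
G_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-\tau\Big(\sum_{i\in\bar I}h_i-\sum_{e\in I'}J_eV_e\Big)\Big].
$$

Inclusion-exclusion gives $e^{-\tau H}=\sum_IG_I\otimes\bigotimes_{i\notin\bar I}e^{-\tau h_i}$. Each $G_I$ factorizes over the connected components of $I$.

To bound $G_I$, consider the exponential with $I'=I$ and couplings $z_eJ_e$, where $|z_e|\le R=1/(8\lambda\tau)$. By Eq. (D1), the Hermitian part of its exponent is at most $-\frac\tau2\sum_{i\in\bar I}h_i+|I|/4$. The inequality $\|e^{K}\|_1\le\operatorname{Tr}e^{(K+K^\dagger)/2}$ [18] then bounds its trace norm by $e^{|I|/4}2^{|\bar I|}\le6^{|I|}$.

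The operator $G_I$ is the sum of those Taylor coefficients that have positive degree in every $z_e$. Since $R\ge2$, Cauchy's estimate gives

$$
\|G_I\|_1\le\Big(\frac6{R-1}\Big)^{|I|}\le(96\lambda\tau)^{|I|}\le\big(10^{-8}\lambda/\lambda_*\big)^{|I|}.
$$

On the remaining sites, write $e^{-\tau h_i}=|1\rangle\langle1|+E_i$. Here $\|E_i\|_1\le3e^{-\tau}\le10^{-4}$.

Let $Q_i$ equal $1$ on odd occupations and $\chi_i$ on even occupations, with complex $|\chi_i|\le2$. We expand all $N$ factors in

$$
Z_A=\operatorname{Tr}\Big[\prod_{i\in A}Q_i\,\big(e^{-\tau H}\big)^N\Big].
$$

Label the time slices by $k\in\mathbb Z_N$, with slice $0$ next to the insertion. A cell $(i,k)$ is *active* if it carries $E_i$ or belongs to $\bar I$ in slice $k$. Join two active cells if they share a bond of $I$, or if they are consecutive in time. The connected components, together with their bonds, are the *polymers* $\gamma$. Let $|\gamma|$ be the number of cells and $e(\gamma)$ the number of bonds.

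Inactive cells carry rank-one projectors, so each term factorizes over its polymers. Two polymers are compatible if no cells of theirs coincide or are consecutive in time. Since $Q_i|1\rangle=|1\rangle$, the weight $w_A(\gamma)$ depends on whether $i\in A$ only if $(i,0)\in\gamma$. The trace-norm bounds give

$$
|w_A(\gamma)|\le(2\cdot10^{-4})^{|\gamma|}(\lambda/\lambda_*)^{e(\gamma)} .
$$

### D.2 Cluster bounds

We use the Kotecký-Preiss theorem [19]. Suppose that nonnegative functions $f_1,f_2$ satisfy

$$
\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{f_1(\gamma')+f_2(\gamma')}\le f_1(\gamma)
$$

for all $\gamma$, where $\not\sim$ denotes incompatibility. Then $Z\ne0$, and $\log Z=\sum_{\mathcal C}\Phi(\mathcal C)$. The sum is over clusters, which are sets of polymers connected by incompatibility, and $\Phi(\mathcal C)$ depends only on the weights in $\mathcal C$. Moreover,

$$
\sum_{\mathcal C\not\sim\gamma}|\Phi(\mathcal C)|\,e^{\sum_{\gamma'\in\mathcal C}f_2(\gamma')}\le f_1(\gamma).
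$$

At most $36^n4^n=144^n$ polymers with $n$ cells contain a given cell. A polymer incompatible with $\gamma$ contains one of at most $3|\gamma|$ cells. Since $144\cdot2\cdot10^{-4}e^2<1/4$, the hypothesis holds with $f_1=|\gamma|$ and $f_2=|\gamma|+e(\gamma)\log(\lambda_*/\lambda)$.

Let $|\mathcal C|$ and $e(\mathcal C)$ be the totals over the polymers of a cluster. Taking $\gamma$ to be a single cell gives

$$
\sum_{\mathcal C\ni(i,0)}|\Phi_A(\mathcal C)|\,e^{|\mathcal C|}(\lambda_*/\lambda)^{e(\mathcal C)}\le1. \tag{D2}
$$

For the physical data, put $u_i(\pm1)=\mathbb E[Y_i\mid P_i=\pm1]$ and $\chi_i=u_i(-1)/u_i(1)$. Then $|\chi_i+1|\le3\delta$, and

$$
O(A)=\frac{Z_A}{Z_\emptyset}\prod_{i\in A}u_i(1).
$$

The weights are real, so $O(A)>0$. Equation (D2) gives

$$
|F(A)|\le\big(2+\log\tfrac87\big)|A|. \tag{D3}
$$

Now let $|X|\ge2$. The factors $u_i(1)$ cancel in $W(X)$. So does every cluster that misses a cell $(i,0)$ with $i\in X$. The bonds of any remaining cluster project onto a connected graph containing $X$, so $e(\mathcal C)\ge d(X)$. Therefore

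$$
|W(X)|\le2^{|X|}(\lambda/\lambda_*)^{d(X)}\le2(2\lambda/\lambda_*)^{d(X)}. \tag{D4}
$$

Put $q=64\lambda/\lambda_*=\lambda/(2\lambda_0)$, which is at most $1/2$ for $\lambda\le\lambda_0$. By Section A, for every $m\ge0$,

$$
\frac12\sum_{\substack{X\text{ straddling}\\ d(X)>m}}|W(X)|\le4b\,q^{m+1}. \tag{D5}
$$

In particular, $|F_\partial|\le2b$ for all complex parameters with $|J_e|\le\lambda_0$ and $|\chi_i|\le2$.

### D.3 Cancellation of the area term

*Ground state.* Fix $\tau$ and let $N\to\infty$. Take all $\chi_i=-1$. In a cluster with $|\mathcal C|<N$, each polymer misses a time slice, in which all its sites are singly occupied. All factors conserve particle number, so its weight is the same for $A=\Lambda$ and $A=\emptyset$. Equation (D2) gives $|F(\Lambda)|\le2|\Lambda|e^{-N}\to0$. The ground state thus has total parity $+1$, and $F_\partial=F_0(D)$ at $T=\delta=0$.

*Temperature.* A cluster through slice $0$ with $|\mathcal C|<N$ does not wind around the time circle. It occurs with the same weight for every period $N'>N$. By Eq. (D2), the difference between $W(X)$ at periods $N$ and $N'$ is at most $2e^{-N}$ times the bound (D4). Hence $F_\partial$ changes by at most $4be^{-N}$, and $N\ge1/(22T)$.

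*Calibration.* For $\delta>0$, replace $\chi_i$ by $-1+\zeta(\chi_i+1)/(3\delta)$. Then $F_\partial$ is analytic in $|\zeta|\le1$ and bounded by $2b$. By the Schwarz lemma, its values at $\zeta=0$ and at the physical point $\zeta=3\delta$ differ by at most $12b\delta$.

*The factor $\lambda^2$.* Multiply all $J_e$ by a complex number $z$ with $|z|\le\lambda_0/\lambda$. The bounds $2b$, $4be^{-N}$ and $12b\delta$ hold on this whole disc. The function $F_\partial$ vanishes at $z=0$, where the state is a product. It is even in $z$, because $a_i\to-a_i$ on one sublattice reverses the tunneling. The Schwarz lemma therefore improves each of the three bounds at $z=1$ by a factor $(\lambda/\lambda_0)^2$. Removing the cutoff and letting $N'\to\infty$ proves Eq. (5) and $|F_0(D)|\le C\lambda^2b$.

By Vitali's theorem, $F_0(D)$ is itself analytic, even and bounded by $2b$ on the disc. Its terms beyond second order are thus $O(\lambda^4b)$. In the uniform model, each bond has two particle-hole states, each with first-order amplitude $\sqrt2J/U$. They reverse the parity of $D$ exactly when the bond crosses the boundary. The second-order term is therefore $-8(J/U)^2b$. This proves part (a).

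### D.4 Statistical error

In this subsection $m\ge1$, and $\Gamma$ denotes $(2/v)^{C}$ for an absolute constant $C$ that may increase from line to line. Put $x_A=\hat O(A)/O(A)-1$. For $|A|\le m+1$, Eq. (D3) gives $\mathbb E x_A^2\le\Gamma^m/M$.

If $|x_A|\le1/2$, no clipping occurs. Otherwise $|\hat F(A)-F(A)|\le6|A|$. In both cases,

$$
|\hat F(A)-F(A)-x_A|\le(24|A|+2)\,x_A^2 .
$$

Summed over the pairs $(X,A)$, these remainders have expectation at most $b\,\Gamma^m/M$.

It remains to bound the linear part $\frac12\sum_{(X,A)}\pm x_A$, which has mean zero. Consider two pairs whose anchors are a distance $r>2m$ apart. The sets $A$ and $A'$ are then disjoint, and

$$
M\,\mathbb E[x_Ax_{A'}]=e^{F(A\cup A')-F(A)-F(A')}-1.
$$

The exponent is the sum of $W(X'')$ over sets $X''\subset A\cup A'$ that meet both $A$ and $A'$. These sets have $d(X'')\ge r-2m$. By Eq. (D4) and Section A, the exponent has modulus at most $8(m+1)2^{-(r-2m)}$. Hence

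$$
|\mathbb E[x_Ax_{A'}]|\le\Gamma^m2^{-r}/M. \tag{D6}
$$

For $r\le2m$, Eq. (D6) follows from Cauchy-Schwarz after increasing $\Gamma$.

Each anchor carries at most $4\cdot64^m$ pairs, and $\sum_{x\in\mathbb Z^2}2^{-|x|}=9$. The variance of the linear part is therefore at most $b\,\Gamma^m/M$. Together with Eq. (D5),

$$
\mathbb E|\hat F-F_\partial|\le4b\,q^{m+1}+\Gamma^m\Big(\sqrt{b/M}+b/M\Big). \tag{D7}
$$

Choose $m=\lceil\log(40b/\varepsilon)/\log(1/q)\rceil$ and $M\ge100\,\Gamma^{2m}b/\varepsilon^2$. The right side is then below $\varepsilon/3$, and Markov's inequality gives the success probability. Finally, $\Gamma^{2m}\le\Gamma^2(40b/\varepsilon)^\theta$ with $\theta=2\log\Gamma/\log(1/q)\le2\log_2\Gamma$. This proves part (b). ∎

## Appendix E. Proof of Theorem 2

Here the calibration is exact, so $O=O_0$. Near a critical point, we cannot assume that the cluster series converges absolutely. We first show that a weaker property suffices, and then prove it in the whole phase.

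### E.1 A locality condition

Fix a site $i$, and consider functions of $A\subset\Lambda\setminus\{i\}$. Let $\mathcal P_n$ be the span of the functions $\mathbf 1[X\subset A]$ with $d(X\cup\{i\})\le n$. For $\kappa>0$, define

$$
\|g\|_\kappa=\inf\Big\{\sum_{n\ge0}e^{\kappa n}\|g_n\|_\infty:\ g=\sum_ng_n,\ g_n\in\mathcal P_n\Big\}.
$$

This is a norm. It is submultiplicative because $\mathcal P_n\mathcal P_{n'}\subset\mathcal P_{n+n'}$. Let $\varphi_i(A)=F(A\cup\{i\})-F(A)$.

**Lemma 1.** Suppose that the total parity is $+1$, that $O(A)>0$ for all $A$, and that $\|\varphi_i\|_\kappa<B$ for all $i$. Then the conclusion of Theorem 2 holds, with $C$ depending only on $\kappa$, $B$ and $v$.

*Proof.* Choose decompositions $\varphi_i=\sum_n\varphi_{i,n}$ with $\sum_ne^{\kappa n}\|\varphi_{i,n}\|_\infty\le B$. Telescoping gives $|F(A)|\le B|A|$.

For $i\in X$, the weight $W(X)$ is the coefficient of $\mathbf 1[X\setminus\{i\}\subset A]$ in $\varphi_i$. Only terms with $n\ge d(X)$ contribute to it, so

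$$
|W(X)|\le2^{|X|}Be^{-\kappa d(X)}. \tag{E1}
$$

*Step 1: a bounded analytic function.* Let

$$
f(t)=-\tfrac12\sum_{X\text{ straddling}}t^{|X|}W(X),
$$

so that $f(1)=F_0(D)$. Order the sites of $D$, and let $S_i$ be the set of those before $i$. Let $\mathbb E^S_t$ average over subsets of $S$ that contain each site independently with probability $t$. Grouping each $X$ by its last site in $D$ gives

$$
f(t)=-\frac t2\sum_{i\in D}\sum_n\big(\mathbb E_t^{S_i\cup(\Lambda\setminus D)}-\mathbb E_t^{S_i}\big)\varphi_{i,n}.
$$

Each summand is a polynomial in $t$ of degree at most $n$. It is bounded by $2\|\varphi_{i,n}\|_\infty$ on $[0,1]$, and it vanishes unless $n\ge\operatorname{dist}(i,\Lambda\setminus D)$.

By Bernstein's inequality, this bound grows by at most $e^{\kappa n/2}$ on the filled ellipse $\{(1+\cos w)/2:|\operatorname{Im}w|\le\kappa/2\}$. The ellipse contains all points within $\rho=[\cosh(\kappa/2)-1]/2$ of $[0,1]$. At these points,

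$$
|f(t)|\le(1+\rho)B\sum_{i\in D}e^{-\kappa\operatorname{dist}(i,\Lambda\setminus D)/2}\le C_1b,
$$

where $C_1$ depends only on $\kappa$ and $B$.

*Step 2: resummation.* Set

$$
\alpha=1-e^{-2/\rho},\qquad r=\frac{1+\alpha}{2\alpha}>1,\qquad \omega(z)=-\frac\rho2\log(1-\alpha z).
$$

Then $\omega(0)=0$ and $\omega(1)=1$. For $|z|\le r$, we have $|\operatorname{Im}\omega|\le\pi\rho/4$, and $\operatorname{Re}\omega$ is within $\frac\rho2\log2$ of $[0,1]$. So $\omega(z)$ is within $\rho$ of $[0,1]$.

For an integer $k_0\ge1$, define

$$
c_k=\sum_{n\le k_0}[z^n]\,\omega(z)^k, \tag{E2}
$$

where $[z^n]$ extracts a Taylor coefficient. The coefficients of $\omega$ are nonnegative and sum to one. Thus $0\le c_k\le1$, and $c_k=0$ for $k>k_0$.

The degree-$k_0$ Taylor polynomial of $f\circ\omega$, evaluated at $z=1$, equals $-\frac12\sum_{X\text{ straddling}} c_{|X|}W(X)$. By Cauchy's estimate, it differs from $F_0(D)$ by at most $C_1b\,r^{-k_0}/(r-1)$.

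*Step 3: truncation.* Traverse an optimal subgraph for $X$, starting from its anchor. This lists the sites of $X$ in an order whose successive distances, including the first one from the anchor, sum to at most $2d(X)$. With $\Sigma=\sum_{x\in\mathbb Z^2}e^{-\kappa|x|/4}$, it follows that

$$
\sum_{\substack{X\text{ straddling}\\|X|\le k_0}}e^{-\kappa d(X)/2}\le b\sum_{k=1}^{k_0}\Sigma^k\le b\,(2\Sigma)^{k_0}.
$$

By Eq. (E1), discarding the sets with $d(X)>m$ costs at most $Bb(4\Sigma)^{k_0}e^{-\kappa m/2}$. For $m=\lceil(2k_0/\kappa)\log(4\Sigma r)\rceil$, this is at most $Bb\,r^{-k_0}$.

*Step 4: sampling.* On the clipping interval, the logarithm has Lipschitz constant $e^{B|A|}$. Thus $\mathbb E|\hat F(A)-F(A)|\le(2e^B/v)^{|A|}/\sqrt M$. Summing over pairs gives

$$
\mathbb E|\hat F-F_0(D)|\le C_2\,b\,\Big[r^{-k_0}+\frac{(128e^B/v)^{m+1}}{\sqrt M}\Big], \tag{E3}
$$

with $C_2$ depending only on $\kappa$ and $B$. A choice $k_0=O(\log(2b/\varepsilon))$ and a polynomial $M$ make this less than $\varepsilon/3$. Markov's inequality completes the proof. ∎

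### E.2 Mapping to a signed random-cluster model

The ground state of $H_{\rm I}$ is unique, positive in the $\sigma^x$ basis, and of total parity $+1$. It is the normalized limit of

$$
\big(e^{\tau\sum J_{ij}\sigma^x_i\sigma^x_j}e^{\tau\sum\sigma^z_i}\big)^{t/\tau}|0\rangle
$$

as $\tau\to0$ and then $t\to\infty$. We take $t$ and $1/\tau$ to be integers, and prove bounds that are uniform for large $t$ and small $\tau$.

In the $\sigma^x$ basis, $O(A)=Z_A/Z_\emptyset$, where $Z_A$ is the partition function of a classical Ising model on $2t/\tau$ layers. Its horizontal couplings are $K_e=\tau J_{ij}$, and its vertical couplings satisfy $e^{-2K_e}=\tanh\tau$. The two middle layers are instead joined by edges of infinite strength. These force opposite spins above $A$ and equal spins elsewhere. The state $|\psi(\beta)\rangle$ gives the same model with only two layers and horizontal coupling $\beta$.

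Fix $i\notin A$. Delete the middle edge above $i$, whose ends we call $u$ and $u'$, and call the resulting graph $\mathcal G$. Let $g_i(A)=\langle s_us_{u'}\rangle$ be the spin correlation on $\mathcal G$. Then

$$
\frac{O(A\cup\{i\})}{O(A)}=\frac{1-g_i(A)}{1+g_i(A)},\qquad \varphi_i=-2\operatorname{artanh}g_i. \tag{E4}
$$

In the random-cluster representation, let $p_e=1-e^{-2K_e}$. The middle edges above $A$ have sign $-1$, and all other edges have sign $+1$. A configuration of open edges has weight

$$
2^{\#\text{clusters}}\prod_{e\text{ open}}p_e\prod_{e\text{ closed}}(1-p_e)\times\mathbf 1[\text{no open cycle has sign }-1].
$$

The value $g_i(A)$ is the expected sign of an open path from $u$ to $u'$, counted as zero if there is no such path. We use two properties.

- **Factorization.** Given the clusters that meet a set of vertices, the remaining configuration is the same signed model on the remaining induced subgraph.
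- **Domination** [16]. The signed measure is the ferromagnetic one conditioned on a decreasing event. By the FKG inequality and the comparison of boundary conditions [20], it is dominated by the ferromagnetic measure. This remains true after conditioning on some edges, provided the ferromagnetic conditioning has at least as many open edges and boundary connections.

Domination gives $|g_i(A)|\le g_i(\emptyset)$. By Griffiths' inequality, $g_i(\emptyset)$ can only increase when all spins above other sites are fixed to $+1$.

This leaves a single-spin problem. With four neighbors at maximal coupling, its ratio (E4) tends to $(1+16J^2)^{-1/2}$ for $H_{\rm I}$, and equals $1/\cosh8\beta$ for the error model. Hence there is a uniform $\zeta>0$ with

$$
\|g_i\|_\infty\le1-\zeta . \tag{E5}
$$

By induction on $|A|$, all $O(A)$ are positive.

### E.3 Mixing in a box

Group the vertices above each site into *cells* of $1/\tau$ consecutive layers, keeping the two middle layers in one cell. For the error model, each site has one cell of two vertices. Index the cells by $\mathbb Z^3$, allowing empty cells. The sum of $p_e$ over the edges leaving a cell is bounded uniformly in $\tau$.

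The *box* of a cell $c$ consists of the cells within sup-distance $\ell$ of it. Its *shell* consists of the $n_\ell=24\ell^2+2$ cells at distance exactly $\ell$. An edge is *inside* if it has an end in the box but not in the shell. All other edges are *outside*. Let $\phi^{\rm w}$ be the ferromagnetic measure on the inside edges, with the shell wired.

**Lemma 2.** There is an $\ell$, depending only on $J$ or $\beta$, such that $\phi^{\rm w}(c\leftrightarrow\text{shell})\le1/(2n_\ell)$ for all cells $c$ and all sufficiently small $\tau$.

*Proof.* If $c$ is connected to the shell, then some open edge $e$ leaving $c$ ends at a vertex $x$ that reaches the shell without using $e$. Given all other edges, $e$ is open with probability at most $p_e$. It therefore suffices to bound $\phi^{\rm w}(x\leftrightarrow\text{shell})=\langle s_x\rangle^+$ for $x$ in a cell next to $c$.

The modified Simon inequality [21], with the shell contracted to one vertex, states that

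$$
\langle s_x\rangle^+\le\sum_{yy'}\tanh(K_{yy'})\,\langle s_xs_y\rangle^{\rm free}.
$$

Here $y$ is in the interior of the box, $y'$ is in the shell, and the correlation is that of the interior with free boundary conditions. Since $\tanh K_e\le p_e$, the coefficients sum to $O(\ell^2)$.

By Griffiths' inequality, we may restore all missing vertices and edges, and raise the couplings to their uniform upper bound.

For the error model, this gives the planar Ising model at coupling $2\beta<2\beta_c$. Its two-point function decays exponentially [21].

For $H_{\rm I}$, fix $\ell$ and let $\tau\to0$. By the Lie-Trotter formula, the correlations in the box converge uniformly to those of the continuous-time model. The one doubled middle layer does not affect this limit. The limits are bounded by the infinite-volume two-point function, which decays exponentially in space and imaginary time for every $J<J_c$ [22].

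In both cases, $\phi^{\rm w}(c\leftrightarrow\text{shell})\le C_3\ell^2e^{-\ell/C_3}$ for small enough $\tau$, with $C_3$ independent of $\ell$. We take $\ell$ large. ∎

Now consider any induced subgraph $\mathcal G'$ of $\mathcal G$, with any choice of $A$. Let $\xi$ be the union of those components of open outside edges that meet the shell. Let $\pi_\xi$ be the conditional law of the clusters meeting $c$, given the outside edges. It is determined by $\xi$, its signs, and the signed graph in the box.

**Lemma 3.** There is a measure $\pi$ of total mass $1-1/(2n_\ell)$ such that $\pi\le\pi_\xi$ for all $\xi$. It depends only on the signed graph in the box, and it is supported on clusters that avoid the shell.

*Proof.* We couple all boundary conditions to $\phi^{\rm w}$ at once. Reveal the inside edges one at a time, always choosing an edge that touches the current wired cluster of the shell. Use the same uniform random number for that edge in every model. Edges absent from $\mathcal G'$ count as closed in the signed models. By domination, every signed configuration stays below the wired one.

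When the exploration stops, all edges leaving the explored vertex set are closed in every model. By factorization, the remaining edges have the same signed law for all $\xi$. We sample them identically.

On the event that $c$ was not reached, its clusters are therefore the same for every $\xi$. Their law restricted to this event lies below every $\pi_\xi$. By Lemma 2, its mass is at least $1-1/(2n_\ell)$. Scale it down to exactly this mass. ∎

### E.4 Proof of locality in the paramagnetic phase

We define a procedure $\mathrm{Sample}(\mathcal G',c)$ that returns the clusters meeting $c$. It first reads which sites below its box belong to $A$. It then tosses an independent coin.

1. With probability $1-1/(2n_\ell)$, it returns a sample from the normalized measure $\pi$.
2. Otherwise, it calls itself on the $n_\ell$ shell cells in turn, deleting the vertices of each output before the next call. It reads $\xi$ from these outputs and returns a sample from the probability measure $2n_\ell(\pi_\xi-\pi)$.

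The calls form a branching process with mean offspring $1/2$ and at most $n_\ell$ children. This process does not depend on $A$. Its total size $\mathcal N$ is finite almost surely and has an exponential tail, with constants depending only on $\ell$.

*The procedure is exact.* Suppose that the recursive calls are exact. By factorization, they produce the clusters of the shell, and hence $\xi$, with the correct law. The output law is then

$$
\pi+\mathbb E(\pi_\xi-\pi)=\mathbb E\,\pi_\xi,
$$

which is correct. By induction, the procedure is exact if all calls at depth $k$ are replaced by exact samples. The probability of reaching depth $k$ tends to zero, so the unmodified procedure is exact too.

*The procedure is local.* Run it on $\mathcal G$ and the cell containing $u$. Report the sign of an open path from $u$ to $u'$, or zero if there is none. The mean report is $g_i(A)$.

Every edge in an output lies in the box of that call or of a descendant. The report therefore depends on $A$ only through the sites that were read. If $\mathcal N=n$, these sites lie in a connected set that contains $i$ and has at most $n(2\ell+1)^2$ sites.

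Fix all random numbers. The report is then a decision tree in the variables $\mathbf 1[j\in A]$. Each leaf contributes a product of factors $\mathbf 1[j\in A]$ or $1-\mathbf 1[j\in A]$ over such a connected set. Consequently,

$$
\mathbb E[\text{report};\,\mathcal N=n]\in\mathcal P_{n(2\ell+1)^2},
$$

and its sup norm is at most $\Pr(\mathcal N=n)$. The exponential tail gives a decomposition $g_i=\sum_ng_{i,n}$, with $g_{i,n}\in\mathcal P_n$ and

$$
\sum_ne^{\kappa_0n}\|g_{i,n}\|_\infty\le B_0,
$$

for uniform constants $\kappa_0>0$ and $B_0$.

*Passing to the logarithm.* Choose $n_0$ with $B_0e^{-\kappa_0n_0/2}\le\zeta/4$. For $\kappa\le\kappa_0/2$, the terms with $n>n_0$ have total $\kappa$-norm at most $\zeta/4$. The sum of the other terms lies in $\mathcal P_{n_0}$, and by Eq. (E5) its sup norm is at most $1-3\zeta/4$.

Choose $0<\kappa\le\kappa_0/2$ so that $e^{\kappa n_0}(1-3\zeta/4)\le1-\zeta/2$. Then $\|g_i\|_\kappa\le1-\zeta/4$. Submultiplicativity and Eq. (E4) give

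$$
\|\varphi_i\|_\kappa\le2\operatorname{artanh}(1-\zeta/4).
$$

At fixed $\Lambda$, the space of functions is finite-dimensional. This bound, and the resulting positive lower bound on each $O(A)$, therefore survive the limits $\tau\to0$ and $t\to\infty$. The constants depend only on $J$ or $\beta$. Both states have total parity $+1$, so Lemma 1 proves Theorem 2. ∎
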